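# The Exact Range of the Holevo Information Given the Petz–Rényi Divergences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the values that the Holevo information of a binary-input classical-quantum channel can take when its symmetrized Petz–Rényi divergences of all orders are prescribed. They form an interval whose endpoints differ only by the exchange of a logarithm and an expectation. A mixture of binary symmetric channels attains the lower endpoint, and a free-fermion channel attains the upper one. We deduce sharp inequalities for every Rényi order in $(0,1)$, and the optimal dimension-free defect in the logarithmic Sobolev inequality for matrix-valued functions on the hypercube.

## I. Introduction

The capacity of a channel says which rates are achievable, and its Rényi-type parameters say how fast errors decay. For a classical binary-input channel with uniform input, all these quantities are determined by expectations over one random variable $Z\in[0,1]$, the bias of the posterior. Comparing two of them is therefore a scalar problem. This is how Guillén i Fàbregas, Land and Martinez [1] showed that the binary erasure channel (BEC) and the binary symmetric channel (BSC) have the extreme error exponents at a given capacity. Harremoës and Vajda [2] treated general pairs of $f$-divergences.

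With quantum outputs, half of this picture survives. The Petz–Rényi divergences, which give the cutoff rate and the zero-rate reliability, are still determined by a classical variable $Z$, due to Nussbaum and Szkoła [3]. The Holevo information is not. An erasure channel and a channel with two pure output states can have the same $Z$ and different capacities. We ask exactly what $Z$ says about the Holevo information.

Earlier work compares the Holevo information with one parameter at a time. Roga, Fannes and Życzkowski [4] bounded it from above using the fidelity, and Hirche and Reeb [5] bounded it from below using the Petz divergence of order $1/2$. Alrabiah and Guruswami [6] asked for the least capacity of a channel with a given error under the pretty good measurement. Salmon [7], [8] answered this by showing that the optimum is the rate of Delsarte's linear program. Under channel duality [9], his result gives the sharp upper bound on the Holevo information in terms of order $1/2$. It is the closest result to ours.

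We solve the problem for all orders simultaneously. The answer is

$$\int_0^1 \mathbb E\log\frac1{1-t^2Z^2}\,\frac{dt}{2t^2}\;\le\; I\;\le\;\int_0^1 \log \mathbb E\frac1{1-t^2Z^2}\,\frac{dt}{2t^2},$$

and both sides are sharp for every law of $Z$. The right side follows from one application of Jensen's inequality to a spectral representation of $I$. Specializing it gives an explicit sharp inequality for each order, and a short proof of the order-$1/2$ case that uses no coding theory. It also answers a question of Cheng and Hsieh [10], who asked whether the defect $\log d$ in their logarithmic Sobolev inequality for $d\times d$ matrix-valued functions is optimal.

Section II gives the definitions, the spectral representation and the extremal channels. Section III states and proves the results, and Section IV concludes. The technical lemmas are proved in the appendices.

## II. Preliminaries

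### A. Sources, Channels and the Holevo Information

All spaces are finite-dimensional and all logarithms are natural. For $A\ge0$ put $S(A)=-\operatorname{tr}A\log A$.

**Definition 1.** A *source* is a pair $A_0,A_1\ge0$ with $\operatorname{tr}(A_0+A_1)=1$. Its information is

$$I=\log2-\big[S(A_0)+S(A_1)-S(A_0+A_1)\big].\tag{1}$$

A *channel* $W$ is a pair of density matrices $(\rho_0,\rho_1)$, identified with the source $(\rho_0/2,\rho_1/2)$. It is *symmetric* if a unitary exchanges $\rho_0$ and $\rho_1$.

The bracket in (1) is the conditional entropy of a bit given a quantum system. For a channel, $I$ is the Holevo information under the uniform input, and it equals the capacity when $W$ is symmetric.

### B. Description of the Rényi Divergences by a Scalar Variable

Let $A_0=\sum_i\alpha_i|e_i\rangle\langle e_i|$ and $A_1=\sum_j\beta_j|f_j\rangle\langle f_j|$ in orthonormal bases. Following [3], define

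$$Z=\frac{|\alpha_i-\beta_j|}{\alpha_i+\beta_j}\quad\text{with probability}\quad(\alpha_i+\beta_j)\,|\langle e_i|f_j\rangle|^2 .\tag{2}$$

We call the law of $Z$ the *profile* of the source. For $0<s<1$,

$$Q_s:=\operatorname{tr}A_0^sA_1^{1-s}+\operatorname{tr}A_0^{1-s}A_1^{s}=\mathbb E\,q_s(Z),$$

where

$$q_s(\tanh\varphi)=\frac{\cosh((2s-1)\varphi)}{\cosh\varphi},\qquad q_s(1)=0.$$

For a symmetric channel, $(s-1)^{-1}\log Q_s$ is the Petz–Rényi divergence of order $s$ between the outputs. By uniqueness of Laplace transforms, knowing all the $Q_s$ is the same as knowing the profile.

For a law $\mu$ on $[0,1]$ put

$$G_\mu(t)=\mathbb E_\mu\frac1{1-t^2Z^2},\qquad I_+(\mu)=\int_0^1\log G_\mu(t)\frac{dt}{2t^2},\qquad I_-(\mu)=\mathbb E_\mu\,c(Z).$$

Here, with $h_2$ the binary entropy,

$$c(z)=\int_0^1\log\frac1{1-t^2z^2}\,\frac{dt}{2t^2}=\sum_{k\ge1}\frac{z^{2k}}{2k(2k-1)}=\log2-h_2\Big(\frac{1-z}2\Big).$$

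Since $1\le G_\mu(t)\le(1-t^2)^{-1}$, both $I_\pm$ are weakly continuous in $\mu$, and $I_+$ is concave. The profile depends weakly continuously on the source, because $\mathbb E\psi(Z)$, for continuous $\psi$, is a matrix element of a continuous function of the left and right multiplications by $A_0$ and $A_1$.

### C. An Alternative Representation of the Holevo Information

Assume $A_0,A_1>0$, and put $\sigma=A_0+A_1$ and $\Delta=A_0-A_1$. Let $L_Y$ and $R_Y$ denote left and right multiplication on matrices, with inner product $\langle X,Y\rangle=\operatorname{tr}X^*Y$. For $|t|<1$ let $a=(1+t)/2$, $b=(1-t)/2$, and

$$K_t=aL_\sigma+bR_\sigma,\qquad M_t=aL_\Delta-bR_\Delta .$$

Then

$$K_t+zM_t=aL_{\sigma+z\Delta}+bR_{\sigma-z\Delta}>0\qquad(|z|\le1).\tag{3}$$

Hence $\mathcal N_t=K_t^{-1/2}M_tK_t^{-1/2}$ is self-adjoint with norm less than one. The vector $\xi_t=K_t^{1/2}\mathbb 1$ has norm one. Let $N_t$ be a random variable distributed according to the spectral measure of $\mathcal N_t$ in $\xi_t$.

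**Lemma 1.** *If $A_0,A_1>0$ and the profile is $\mu$, then*

$$I=\int_0^1\mathbb E\log\frac1{1-N_t^2}\,\frac{dt}{2t^2},\tag{4}$$

$$\mathbb E\frac1{1-N_t^2}=G_\mu(t)\qquad(0<t<1).\tag{5}$$

*Proof.* Since $M_t\mathbb 1=t\Delta$, we have $\mathcal N_t\xi_t=tK_t^{-1/2}\Delta$. Therefore

$$t^2J(t,z)=\mathbb E\frac{N_t^2}{1+zN_t},\qquad\text{where } J(t,z):=\langle\Delta,(K_t+zM_t)^{-1}\Delta\rangle .\tag{6}$$

Let $\Phi(z)=S(\sigma)-\frac12S(\sigma+z\Delta)-\frac12S(\sigma-z\Delta)$. Then $\Phi(0)=0$, $\Phi(1)=I$, and

$$\Phi'(z)=\tfrac12\operatorname{tr}\Delta\big[\log(\sigma+z\Delta)-\log(\sigma-z\Delta)\big].$$

As in the theory of monotone metrics [11], we apply the scalar identity

$$\log x-\log y=\frac{x-y}2\int_{-1}^1\frac{dt}{ax+by}$$

to the commuting operators $x=L_{\sigma+z\Delta}$ and $y=R_{\sigma-z\Delta}$. Acting on $\mathbb 1$, and using $(x-y)\mathbb 1=2z\Delta$, gives

$$\Phi'(z)=\frac z2\int_{-1}^1J(t,z)\,dt.$$

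The map $Y\mapsto Y^*$ fixes $\Delta$ and intertwines $K_t+zM_t$ with $K_{-t}-zM_{-t}$. Hence $J(-t,z)=J(t,-z)$, and (6) yields

$$\Phi'(z)=\int_0^1\mathbb E\frac{zN_t^2}{1-z^2N_t^2}\,\frac{dt}{t^2}.$$

The integrand is nonnegative. Integrating over $z\in[0,1]$ proves (4).

For (5), put $\zeta_{ij}=(\alpha_i-\beta_j)/(\alpha_i+\beta_j)$. By (3), $K_t+M_t$ has eigenvectors $|e_i\rangle\langle f_j|$ with eigenvalues $(\alpha_i+\beta_j)(1+t\zeta_{ij})$. Likewise $K_t-M_t$ has eigenvectors $|f_j\rangle\langle e_i|$ with eigenvalues $(\alpha_i+\beta_j)(1-t\zeta_{ij})$. As $\langle e_i|\Delta|f_j\rangle=(\alpha_i-\beta_j)\langle e_i|f_j\rangle$,

$$J(t,\pm1)=\sum_{i,j}(\alpha_i+\beta_j)|\langle e_i|f_j\rangle|^2\frac{\zeta_{ij}^2}{1\pm t\zeta_{ij}} .$$

Averaging over the two signs and using (6) gives $\mathbb E\frac{N_t^2}{1-N_t^2}=\mathbb E\frac{t^2Z^2}{1-t^2Z^2}$. Adding one proves (5). ∎

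### D. Facts about Two Families of Channels

Fix a finitely supported law $\mu=\sum_{j=1}^km_j\delta_{z_j}$ on $[0,1]$.

The classical channel $\mathsf B_\mu$ picks $j$ with probability $m_j$, reveals it, and sends the input through a BSC with crossover probability $(1-z_j)/2$.

**Fact 1.** *The channel $\mathsf B_\mu$ is symmetric, has profile $\mu$, and has information $I_-(\mu)$.*

For the second family, take the Jordan–Wigner operators on $k$ qubits,

$$c_j=\operatorname{diag}(1,-1)^{\otimes(j-1)}\otimes|0\rangle\langle1|\otimes\mathbb 1^{\otimes(k-j)} .$$

They satisfy $\{c_i,c_j\}=0$ and $\{c_i,c_j^*\}=\delta_{ij}\mathbb 1$. Put

$$\tau=\bigotimes_{j=1}^k\operatorname{diag}\Big(\frac{1+z_j}2,\frac{1-z_j}2\Big),\qquad\gamma=\sum_{j=1}^k\sqrt{m_j}\,(c_j+c_j^*).$$

Then $\gamma=\gamma^*$ and $\gamma^2=\mathbb 1$. The *free-fermion channel* is $\mathsf F_\mu=(\tau,\gamma\tau\gamma)$. Channels built from Clifford algebras are also used in [7], [8], and the extremality of Gaussian states is a familiar principle for bosons [12].

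**Fact 2.** *The channel $\mathsf F_\mu$ is symmetric and has profile $\mu$.*

Indeed, its outputs have eigenbases $|y\rangle$ and $\gamma|y'\rangle$, where $y,y'\in\{0,1\}^k$. The squared overlap is $m_j$ if $y$ and $y'$ differ exactly in position $j$, and is zero otherwise. Those pairs give $Z=z_j$ and have total probability $m_j$.

**Fact 3.** *If a channel is chosen at random and the choice is revealed at the output, then the information and the profile are the corresponding averages.*

This follows from (1) and (2) applied to direct sums.

## III. Extremality Results

**Theorem 1.**

*(Part 1) Every source with profile $\mu$ satisfies*

$$I_-(\mu)\le I\le I_+(\mu).\tag{7}$$

*(Part 2) For every finitely supported $\mu$, the channel $\mathsf B_\mu$ attains the left side of (7) and $\mathsf F_\mu$ attains the right side. Every intermediate value is attained by a symmetric channel with profile $\mu$.*

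**Remark 1.** The left inequality is a short consequence of the Lieb–Thirring inequality and may well be known. The main content of the theorem is the right inequality and its sharpness for every profile.

**Remark 2.** The interval is a point exactly when $Z$ is constant, as for the BSC. For $\mu=F^2\delta_0+(1-F^2)\delta_1$, its endpoints are $(1-F^2)\log2$ and $h_2((1-F)/2)$. These are the capacities of a BEC and of two pure states with overlap $F$.

The theorem reduces the joint range problem, in unbounded dimension, to a problem about scalar laws.

**Corollary 1.** *Fix $s_1,\dots,s_r\in(0,1)$. The closure of the set of vectors $(I,Q_{s_1},\dots,Q_{s_r})$, over all sources or over all symmetric channels, is*

$$\Big\{\big(y,\mathbb E_\mu q_{s_1},\dots,\mathbb E_\mu q_{s_r}\big):\ \mu\text{ a law on }[0,1],\ I_-(\mu)\le y\le I_+(\mu)\Big\}.$$

*Proof.* The displayed set is compact by weak compactness and continuity. Part 1 shows that it contains the vector of every source. Finitely supported laws are dense, so Part 2 shows that symmetric channels give a dense subset. ∎

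The scalar problem has explicit solutions. Define

$$\Psi(q)=\max\{I_+(\mu):\mathbb E_\mu q_{1/2}=q\},\qquad 0\le q\le1.$$

This function is concave and upper semicontinuous, hence continuous, with $\Psi(0)=\log2$ and $\Psi(1)=0$. For $P>0$ put

$$\Theta(\theta)=\sum_{n\in\mathbb Z}\operatorname{sech}(\theta+nP).$$

**Theorem 2.**

*(Part 1) For $0<s<1$, every source satisfies*

$$(1-Q_s)\log2\;\le\;I\;\le\;\frac{\pi}{4\sin\pi s}(1-Q_s)+D_s,\tag{8}$$

*where*

$$D_s=\int_0^\infty\frac{\log g_s+1/g_s-1}{2\sinh^2\theta}\,d\theta,\qquad g_s(\theta)=\frac{\cosh\theta}{\cosh((2s-1)\theta)}.$$

*Every BEC attains the left side, and $D_s$ cannot be decreased. In particular, $D_{1/2}=\frac{1+\log2}2-\frac\pi4<0.062$.*

*(Part 2) The function $\Psi$ is strictly decreasing. Over $0<q<1$, its graph consists of the point $(2/\pi,\frac12\log2)$ and the points*

$$q=\frac1{\Theta(o)}\sum_{n\in\mathbb Z}\operatorname{sech}^2(o+nP),\qquad\Psi(q)=\int_0^\infty\log\frac{\cosh\theta\;\Theta(\theta+o)}{\Theta(o)}\,\frac{d\theta}{2\sinh^2\theta},\tag{9}$$

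*for $P>0$ and $o\in\{0,P/2\}$. Every source with $0<Q_{1/2}<1$ has $I<\Psi(Q_{1/2})$.*

**Remark 3.** Channel duality [9] replaces $I$ by $\log2-I$, and $Q_{1/2}$ by $1-2p_e$, where $p_e$ is the error of the pretty good measurement. The curve $\Psi$ is therefore equivalent to the optimum found by Salmon [8], and the point $(2/\pi,\frac12\log2)$ corresponds to [7]. For that curve we contribute only a direct derivation. To our knowledge, the upper half of Theorem 1, Corollary 1, and the upper bounds (8) for $s\ne1/2$ are new.

### A. Auxiliary Lemmas

We use four lemmas, proved in Appendices I–IV.

**Lemma 2.** *If $A_0,A_1>0$ and the profile is $\mu$, then $I\ge I_-(\mu)$.*

**Lemma 3.** *For the channel $\mathsf F_\mu$ with all $z_j<1$, the variable $N_t^2$ is almost surely constant for each $t\in(0,1)$.*

**Lemma 4.** *Let $\nu$ be a law on $[0,1]$, and put*

$$w(\theta)=\frac{\cosh\theta}{G_\nu(\tanh\theta)},\qquad\kappa(\varphi)=\int_{\mathbb R}w(\theta)\operatorname{sech}(\theta-\varphi)\,d\theta .$$

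*Assume $\kappa(0)<\infty$. Define $\ell(\tanh\varphi)=\kappa(\varphi)/\cosh\varphi$ and $\ell(1)=0$. Then*

$$\int_0^1\Big(\frac1{1-t^2z^2}-1\Big)\frac{dt}{2t^2G_\nu(t)}=\frac{\kappa(0)-\ell(z)}4\qquad(0\le z\le1).\tag{10}$$

*Moreover, every law $\mu$ satisfies*

$$I_+(\mu)\le I_+(\nu)+\tfrac14\big(\mathbb E_\nu\ell-\mathbb E_\mu\ell\big),\tag{11}$$

*with equality only if $\mu=\nu$.*

**Lemma 5.** *The product $\Theta(\theta)\Theta(\theta+P/2)$ is a positive constant. The convolution $\Theta*\operatorname{sech}$ attains its minimum at every point of $P/2+P\mathbb Z$.*

### B. Proofs of the Theorems

*Proof of Theorem 1.* By continuity, we may assume $A_0,A_1>0$ in Part 1. The left inequality is Lemma 2. For the right one, Jensen's inequality and (5) give

$$\mathbb E\log\frac1{1-N_t^2}\le\log\mathbb E\frac1{1-N_t^2}=\log G_\mu(t).\tag{12}$$

Inserting this in (4) gives $I\le I_+(\mu)$.

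For Part 2, Fact 1 gives the lower endpoint. If all $z_j<1$, Fact 2 and Lemma 3 show that $\mathsf F_\mu$ gives equality in (12) for every $t$, so its information is $I_+(\mu)$. The case where some $z_j=1$ follows by continuity. By Fact 3, mixtures of $\mathsf B_\mu$ and $\mathsf F_\mu$ fill the interval. ∎

*Proof of Theorem 2.* For $t=\tanh\theta$ and $z=\tanh\varphi$,

$$\frac1{1-t^2z^2}=\cosh\theta\cosh\varphi\;\frac{\operatorname{sech}(\theta+\varphi)+\operatorname{sech}(\theta-\varphi)}2 .\tag{13}$$

Consequently, if $V$ is a symmetric real random variable and $\nu$ is the law of $|\tanh V|$, then

$$G_\nu(\tanh\theta)=\cosh\theta\;\mathbb E\big[\cosh V\,\operatorname{sech}(\theta-V)\big].\tag{14}$$

*Part 1.* The standard bound $h_2(p)\le2\sqrt{p(1-p)}\log2$, together with $q_s\ge q_{1/2}$, gives

$$c(z)\ge(1-q_{1/2}(z))\log2\ge(1-q_s(z))\log2 .\tag{15}$$

Equality holds at $z=0$ and $z=1$. With Theorem 1, this proves the assertions about the left side of (8).

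For the right side, put $u=|2s-1|<1$. The function $\operatorname{sech}(u\zeta)$ is bounded and analytic on the closed strip $|\operatorname{Im}\zeta|\le\pi/2$, and has positive real part there. The Poisson formula for the strip gives

$$\operatorname{sech}(u\theta)=\frac1\pi\int_{\mathbb R}\operatorname{Re}\operatorname{sech}\!\big(u(\varphi+i\pi/2)\big)\,\operatorname{sech}(\theta-\varphi)\,d\varphi .$$

Taking $\theta=0$ shows that

$$\frac{\operatorname{Re}\operatorname{sech}(u(\varphi+i\pi/2))}{\pi\cosh\varphi}$$

is an even probability density. Let $V$ have this density. By (14), the resulting law $\nu$ has $G_\nu(\tanh\theta)=g_s(\theta)$.

In Lemma 4 we thus have $w(\theta)=\cosh u\theta$, and

$$\kappa(\varphi)=\cosh u\varphi\int_{\mathbb R}\frac{\cosh u\theta}{\cosh\theta}\,d\theta=\frac\pi{\sin\pi s}\cosh u\varphi .$$

So $\ell=4\lambda q_s$ with $\lambda=\pi/(4\sin\pi s)$. Inequality (11) becomes

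$$I_+(\mu)-\lambda(1-\mathbb E_\mu q_s)\le I_+(\nu)-\lambda(1-\mathbb E_\nu q_s).\tag{16}$$

Average (10) over $\nu$ and use $dt/t^2=d\theta/\sinh^2\theta$. This gives

$$\lambda(1-\mathbb E_\nu q_s)=\int_0^\infty\frac{1-1/g_s}{2\sinh^2\theta}\,d\theta,$$

so the right side of (16) equals $D_s$. Theorem 1 now gives (8), and Corollary 1 applied to $\nu$ shows that $D_s$ is optimal.

For $s=1/2$, the density of $V$ is $1/(\pi\cosh\varphi)$ and $G_\nu(t)=(1-t^2)^{-1/2}$. Hence $\mathbb E_\nu q_{1/2}=2/\pi$ and $I_+(\nu)=\frac12\log2$. This gives the value of $D_{1/2}$, and (16) gives $\Psi(2/\pi)=\frac12\log2$.

*Part 2.* Let $V$ take each value $\varphi\in o+P\mathbb Z$ with probability $\operatorname{sech}\varphi/\Theta(o)$. This law is symmetric, and (14) gives

$$G_\nu(\tanh\theta)=\cosh\theta\;\frac{\Theta(\theta+o)}{\Theta(o)}.$$

The two expressions in (9) are therefore $\mathbb E_\nu q_{1/2}$ and $I_+(\nu)$.

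By Lemma 5, $w(\theta)=\Theta(o)/\Theta(\theta+o)$ is a positive multiple of $\Theta(\theta+o+P/2)$. By the same lemma, $\kappa$ attains its minimum $\kappa(o)>0$ at every point of $o+P\mathbb Z$. Thus $\ell\ge\kappa(o)q_{1/2}$, with equality $\nu$-almost surely. Inequality (11) gives

$$I_+(\mu)\le I_+(\nu)+\frac{\kappa(o)}4\big(\mathbb E_\nu q_{1/2}-\mathbb E_\mu q_{1/2}\big),\tag{17}$$

with equality only for $\mu=\nu$. This proves (9).

The value $q$ in (9) is continuous in $P$. As $P\to0$ it tends to $\int\operatorname{sech}^2/\int\operatorname{sech}=2/\pi$. As $P\to\infty$ it tends to $1$ if $o=0$, and to $0$ if $o=P/2$. So all remaining $q\in(0,1)$ occur.

By (16) and (17), $\Psi$ has a supporting line of negative slope at every interior point, so it is strictly decreasing. Finally, each maximizing law is unique and has infinite support, whereas the profile of a source has finite support. This proves the strict inequality. ∎

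### C. Extremality of Error Exponents

The auxiliary function of a classical-quantum channel under the uniform input is [13]

$$E_0(\varrho,W)=-\log\operatorname{tr}\Big(\tfrac12\rho_0^{1/(1+\varrho)}+\tfrac12\rho_1^{1/(1+\varrho)}\Big)^{1+\varrho}.$$

Expanding the square and the cube gives

$$E_0(1,W)=\log\frac2{1+Q_{1/2}},\qquad E_0(2,W)=\log\frac4{1+3Q_{1/3}} .$$

Hence Corollary 1 determines the closure of the joint range of $I$, $E_0(1)$ and $E_0(2)$. When $Q_{1/2}>0$, the zero-rate reliability is $E(0^+,W)=-\frac12\log Q_{1/2}$ [14, Theorem 13].

**Corollary 2.** *If a channel has $I=C\in(0,\log2)$, then*

$$\log\frac2{1+\Psi^{-1}(C)}<E_0(1,W)\le\log\frac2{2-C/\log2},$$

$$-\tfrac12\log\Psi^{-1}(C)<E(0^+,W)\le-\tfrac12\log\Big(1-\frac C{\log2}\Big).$$

*All four bounds are best possible.*

*Proof.* Theorem 2 gives $1-C/\log2\le Q_{1/2}<\Psi^{-1}(C)$. The BEC attains the first bound. By Corollary 1, there are channels with $(I,Q_{1/2})$ arbitrarily close to $(C,\Psi^{-1}(C))$. Mixing in a small amount of a noiseless or useless channel makes $I=C$ exactly. ∎

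### D. Logarithmic Sobolev Inequalities

Let $F$ map $\{0,1\}^n$ to positive semidefinite $d\times d$ matrices, with $\mathbb E\operatorname{tr}F=1$ under the uniform measure. Let $F_i$ be $F$ with the $i$th input bit flipped. Define

$$\operatorname{Ent}F=\mathbb E\operatorname{tr}F\log F-\operatorname{tr}(\mathbb EF)\log(\mathbb EF),$$

$$\mathcal E_s(F)=\frac12\sum_{i=1}^n\mathbb E\operatorname{tr}(F^s-F_i^s)(F^{1-s}-F_i^{1-s}).$$

For $d=1$, Gross's inequality reads $\operatorname{Ent}F\le\mathcal E_{1/2}(F)$. Cheng and Hsieh [10] proved $\operatorname{Ent}F\le\mathcal E_{1/2}(F)+\log d$ for all $d$, and asked whether this is optimal.

**Corollary 3.** *For all $n$, $d$ and $s\in(0,1)$,*

$$\operatorname{Ent}F\le\frac\pi{4\sin\pi s}\,\mathcal E_s(F)+nD_s,\qquad\operatorname{Ent}F\le n\,\Psi\Big(1-\frac{\mathcal E_{1/2}(F)}n\Big).$$

*Both bounds are sharp for every $n$ when $d$ is unrestricted. In particular, the least $D$ for which $\operatorname{Ent}F\le\mathcal E_{1/2}(F)+D$ holds in every dimension is $nD^*$, where*

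$$D^*=\max_q\,[\Psi(q)-1+q]\le D_{1/2}.$$

*Proof.* Matrix entropy is subadditive [15]. That is, $\operatorname{Ent}F\le\sum_i\mathbb E\operatorname{Ent}_iF$, where $\operatorname{Ent}_i$ averages over the $i$th bit only.

On an edge in direction $i$, put $m=\frac12\operatorname{tr}(F+F_i)$. If $m>0$, the source $(F/2m,F_i/2m)$ satisfies

$$\operatorname{Ent}_iF=mI,\qquad\tfrac12\operatorname{tr}(F^s-F_i^s)(F^{1-s}-F_i^{1-s})=m(1-Q_s).$$

Edges with $m=0$ contribute nothing, and $\mathbb Em=1$ in each direction. Summing (8) gives the first bound. Summing $I\le\Psi(Q_{1/2})$ and using the concavity of $\Psi$ gives the second.

For $F(x)=\bigotimes_i\rho_{x_i}$ we have $\operatorname{Ent}F=nI$ and $\mathcal E_s(F)=n(1-Q_s)$. Sharpness thus follows from Corollary 1 and Theorem 2. The bound $D^*\le D_{1/2}$ follows from (8), since $\pi/4<1$. ∎

So the defect $\log d$ is not optimal once $\log d>0.062\,n$. For $n\ge d$, on the other hand, it is optimal up to an additive constant. To see this, let $F(x)$ be the projection onto the vector $d^{-1/2}((-1)^{x_1},\dots,(-1)^{x_d})$. Then $\operatorname{Ent}F=\log d$ and $\mathcal E_{1/2}(F)=4-4/d$.

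### E. Interpretation of the Extremality Results

The table compares symmetric channels whose capacity is half a bit.

| Channel | $Q_{1/2}$ | Cutoff rate $E_0(1)$, in bits |
|---|---|---|
| BEC | $0.500$ | $0.415$ |
| Two pure states | $0.608$ | $0.314$ |
| BSC | $0.626$ | $0.299$ |
| Limit of free-fermion channels | $2/\pi\approx0.637$ | $0.289$ |

The BEC remains the best channel, as in [1], but the BSC is no longer the worst. Lemma 1 explains the gap. The profile fixes the mean of $(1-N_t^2)^{-1}$, while the information depends on the mean of its logarithm. For commuting outputs, $N_t^2$ has the law of $t^2Z^2$, and its fluctuations reduce the information. The anticommuting operators in $\mathsf F_\mu$ remove these fluctuations without changing the profile.

## IV. Conclusions

We have found the exact range of the Holevo information of two quantum states given their symmetrized Petz–Rényi divergences. It is the gap in Jensen's inequality, integrated over one parameter, and its endpoints are attained by classical channels and by free fermions.

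We have not determined the range when the unsymmetrized divergences are prescribed. Our method also does not give the extremes of $E_0(\varrho)$ for positive $\varrho$ other than $1$ and $2$, since these values are not expressed through the profile.

## Appendices

### Appendix I

*Proof of Lemma 2.* For $x\ge0$,

$$\int_0^\infty\Big[\log\Big(1+\frac xr\Big)-\frac x{1+r}\Big]dr=x-x\log x .$$

Put $\Pi_x=A_x(A_x+r)^{-1}$ for $x=0,1$. Then

$$\mathbb 1-\Pi_0\Pi_1=(A_0+r)^{-1}\,r(A_0+A_1+r)\,(A_1+r)^{-1}.$$

Taking determinants and applying the scalar identity to each eigenvalue gives

$$S(A_0)+S(A_1)-S(A_0+A_1)=\int_0^\infty-\log\det(\mathbb 1-\Pi_0\Pi_1)\,dr .\tag{18}$$

The Lieb–Thirring inequality [16] states that $\operatorname{tr}(XY)^k\le\operatorname{tr}X^kY^k$ for $X,Y\ge0$ and integers $k\ge1$. The eigenvalues of $\Pi_0\Pi_1$ lie in $[0,1)$, so

$$-\log\det(\mathbb 1-\Pi_0\Pi_1)\le\sum_{k\ge1}\frac{\operatorname{tr}\Pi_0^k\Pi_1^k}k=-\sum_{i,j}|\langle e_i|f_j\rangle|^2\log\Big(1-\frac{\alpha_i\beta_j}{(\alpha_i+r)(\beta_j+r)}\Big).$$

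By the scalar case of (18), the right side integrates to $\mathbb E\,h_2((1-Z)/2)$. Now use (1). ∎

### Appendix II

*Proof of Lemma 3.* If all $z_j=0$, then $\Delta=0$ and $N_t=0$. Otherwise the outputs $\rho_0=\tau$ and $\rho_1=\gamma\tau\gamma$ are distinct, by Fact 2, and hence linearly independent.

Put $r_j=(1+z_j)/(1-z_j)$. Then $\tau c_j=r_jc_j\tau$ and $\tau c_j^*=r_j^{-1}c_j^*\tau$. Hence

$$v=\sum_j\sqrt{m_j}\Big(\frac{c_j}{ar_j+b}+\frac{c_j^*}{a/r_j+b}\Big)\qquad\text{satisfies}\qquad a\tau v+bv\tau=\gamma\tau .$$

Let $\mathcal V=\operatorname{span}\{\mathbb 1,v\gamma\}$ and $\mathcal R=\operatorname{span}\{\rho_0,\rho_1\}$. Since $K_t+M_t=aL_{\rho_0}+bR_{\rho_1}$,

$$(K_t+M_t)\mathbb 1=a\rho_0+b\rho_1,\qquad(K_t+M_t)(v\gamma)=(a\tau v+bv\tau)\gamma=\rho_1 .$$

So $K_t+M_t$ maps $\mathcal V$ onto $\mathcal R$, and $\dim\mathcal V=2$.

The unitary map $\Gamma(Y)=\gamma Y\gamma$ fixes $\mathbb 1$, commutes with $K_t$ and anticommutes with $M_t$. It preserves $\mathcal R$. It also preserves $\mathcal V$, because $\Gamma(v\gamma)=\{\gamma,v\}-v\gamma$ and $\{\gamma,v\}$ is a multiple of $\mathbb 1$.

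Therefore $K_t-M_t=\Gamma(K_t+M_t)\Gamma$ maps $\mathcal V$ into $\mathcal R$ as well. Since $K_t$ is invertible, we obtain $K_t\mathcal V=\mathcal R$ and $M_t\mathcal V\subseteq\mathcal R$.

It follows that $K_t^{1/2}\mathcal V$ is a two-dimensional invariant subspace of $\mathcal N_t$ containing $\xi_t$. So $N_t$ takes at most two values. Its law is symmetric about zero, because $\Gamma\xi_t=\xi_t$ and $\Gamma\mathcal N_t\Gamma=-\mathcal N_t$. Hence $N_t^2$ is constant. ∎

### Appendix III

*Proof of Lemma 4.* Substitute $t=\tanh\theta$ and $z=\tanh\varphi$, and use

$$\cosh(\theta+\varphi)\cosh(\theta-\varphi)=\cosh^2\theta+\sinh^2\varphi .$$

The left side of (10) becomes

$$\int_0^\infty\frac{w(\theta)\sinh^2\varphi\;d\theta}{2\cosh\theta\,(\cosh^2\theta+\sinh^2\varphi)}=\frac12\int_0^\infty w(\theta)\Big[\operatorname{sech}\theta-\frac{\operatorname{sech}(\theta+\varphi)+\operatorname{sech}(\theta-\varphi)}{2\cosh\varphi}\Big]d\theta .$$

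Since $w$ is even, this equals $(\kappa(0)-\ell(z))/4$. For $z=1$ the bracket is $\operatorname{sech}\theta$, and the identity still holds. In particular, $0\le\ell\le\kappa(0)$.

By concavity of the logarithm,

$$\log G_\mu\le\log G_\nu+\frac{G_\mu-1}{G_\nu}-\frac{G_\nu-1}{G_\nu}.$$

Integrating against $dt/(2t^2)$ and applying (10) gives (11). Equality forces $G_\mu=G_\nu$. The two laws then have the same even moments on $[0,1]$, so they coincide. ∎

### Appendix IV

*Proof of Lemma 5.* The function $\Theta$, a rescaled Jacobi dn function, is even and meromorphic. It satisfies $\Theta(\theta+P)=\Theta(\theta)$ and $\Theta(\theta+i\pi)=-\Theta(\theta)$. Its poles are simple and lie at $i\pi/2+P\mathbb Z+i\pi\mathbb Z$.

For $\theta_0=P/2+i\pi/2$,

$$\Theta(\theta_0)=\Theta(-\theta_0)=\Theta(\theta_0-P-i\pi)=-\Theta(\theta_0),$$

so $\Theta(\theta_0)=0$. Every pole of one factor of $\Theta(\theta)\Theta(\theta+P/2)$ is thus cancelled by a zero of the other. The product is entire and doubly periodic, hence constant. It is positive on the real line.

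For the second assertion, let $\eta_1,\eta_2,\dots$ be independent standard exponential variables. The product formula for $\cosh$ gives

$$\operatorname{sech}\theta=\prod_{k\ge1}\Big(1+\frac{\theta^2}{\pi^2(k-\frac12)^2}\Big)^{-1}=\mathbb E\,e^{-T\theta^2},\qquad T=\sum_{k\ge1}\frac{\eta_k}{\pi^2(k-\frac12)^2}.$$

Thus $\operatorname{sech}$ is a positive mixture of centered Gaussians, and so is $\operatorname{sech}*\operatorname{sech}$. The function $\Theta*\operatorname{sech}$ is the $P$-periodization of the latter.

By Poisson summation and Jacobi's triple product, the $P$-periodization of a centered Gaussian is a positive multiple of

$$\prod_{k\ge1}\big(1+2x^{2k-1}\cos(2\pi\theta/P)+x^{4k-2}\big)$$

for some $x\in(0,1)$. Each factor is positive and is smallest on $P/2+P\mathbb Z$. The product, and hence the mixture, is smallest there too. ∎
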